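\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\K{\mathbb{K}}
\def\HH{\mathbb{H}}
\def\W{\mathcal{W}}
\def\h{\hbar}
\def\pa{\partial}
\def\dd{\tilde{\partial}_t}
\def\ot{\otimes}
\def\la{\lambda}
\def\De{\Delta}
\def\Cas{\mathrm{Cas}}
\def\Tr{\mathrm{Tr}\,}
\def\Sc{\mathrm{Sc}\,}
\def\DD{\mathbf{D}}
\def\bDD{\overline{\mathbf{D}}}
\def\qi{\mathbf{i}}
\def\qj{\mathbf{j}}
\def\qk{\mathbf{k}}
\def\eop{\hfill\rule{6pt}{6pt}\medskip}

\begin{document}

\title{A square root of the Casimir element\\ and the radial Laplacian on $U(u(2))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gurevich, Pyatov and Saponov showed that the Laplace operator on $U(u(2))$
preserves the center and acts there as a second order difference operator in the
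quantum eigenvalues. We derive this theorem directly from the defining relations,
by completing a square and taking the norm of a quaternion. No matrix is
diagonalized and no recurrence is solved. Also, we shorten the derivation of the
relations of the braided Weyl algebra and, by a separate argument, extend the
radial part formula to $U(gl(m))$.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 17B35, 17B37, 81R60

\section{Introduction}

Partial derivatives on the enveloping algebras of $su(2)$ and $u(2)$ have come
from two directions. Batista and Majid \cite{BM} obtained them from a bicovariant
calculus on $U(su(2))$. Gurevich, Pyatov and Saponov \cite{GPS} attached a braided
Weyl algebra to a Reflection Equation algebra and found commuting derivatives on
$U(gl(m)_\h)$ in the limit $q\to1$.

The final result of \cite{GPS} concerns the Laplacian
$\De=\pa_x^2+\pa_y^2+\pa_z^2$ on $U(u(2)_\h)$. A central element $f$ of this
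algebra is a symmetric polynomial in two ``quantum eigenvalues'' $\mu_1,\mu_2$.
The result says that $\De(f)$ is central too, and expresses it by a difference
formula. If $T_i$ is the shift $\mu_i\mapsto\mu_i+\h$, that formula can be written as
\begin{equation}
\De(f)=-\frac{1}{\mu_1-\mu_2}\left(\frac{T_1-T_2}{\h}\right)^2
\bigl((\mu_1-\mu_2)f\bigr).
\label{main}
\end{equation}

In \cite{GPS} it is proved by moving the Casimir element through four second
order operators. The resulting $4\times4$ matrix is checked to be semisimple, its
spectrum is found, and its powers are computed by Lagrange--Sylvester
interpolation. Gurevich and Saponov treated the first order derivatives by the
same method in \cite{GS1}. Their later paper \cite{GS2} contains the shortest
treatment known to us. There the Leibniz rule is encoded by matrices which multiply as the
quaternion units, and the first derivatives of central elements are found from a
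spectral decomposition over an extension of the center. These derivatives are not
all central, so that $\De$ requires a further computation. In the calculus of
\cite{BM}, Majid \cite{Ma} related the Laplacian to the fourth partial derivative
by evaluating both on plane waves, which involves solving a recurrence. A second
recurrence governs that derivative on radial functions; see \cite{Ma}, and
\cite{FM} for the resulting difference operator.

Our proof rests on two observations. First, the quaternionic Leibniz rule turns
the shifted Casimir element $(\mu_1-\mu_2)^2$ into a {\em perfect square}. This
element equals $S^2$ for a quaternion $S$ of degree one in the generators, and it
is turned into $(S+\h)^2$. Thus the shifts by $\h$ are visible at once, with no
projectors or choice of branches. Second, the norm of the quaternion formed by
the derivatives commutes with $x,y,z$. This gives a form of Majid's relation in
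one line, so only central elements are ever differentiated.

The use of quaternion units and the identities (\ref{quat}), (\ref{known}) below
are, up to notation, in \cite{GS2}. The idea of expressing $\De$ through the
fourth derivative is in \cite{Ma}. What we add is the completed square and the norm
argument, which replace the spectral and recursive computations of these papers.

In section 2 we rederive the relations of the braided Weyl algebra, the other
principal statement of \cite{GPS}. Sections 3 and 4 contain the whole proof of
(\ref{main}) and can be read alone. Section 5 is a complement on $U(gl(m)_\h)$.

\section{Relations of the braided Weyl algebra}

Let $\K=\mathbb{R}$ or $\mathbb{C}$, let $V$ be a finite dimensional space over
$\K$, and let $R$ be an invertible operator on $V^{\ot2}$, for instance a Hecke
symmetry. For a matrix $M$ of size $\dim V$ with entries in an associative algebra we write
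$M_1=M\ot I$. The construction of \cite{GPS} starts from two such matrices, $M$
(assumed invertible) and $K$, subject to
\begin{align}
RM_1RM_1&=M_1RM_1R, \label{MM}\\
RK_1RK_1-K_1RK_1R&=RK_1-K_1R, \label{KK}\\
RK_1RM_1&=M_1RK_1R^{-1}+RM_1. \label{KM}
\end{align}

\begin{proposition}
Let $D=M^{-1}K$. Given {\rm(\ref{MM})}, the relations {\rm(\ref{KK})} and
{\rm(\ref{KM})} together are equivalent to
\begin{equation}
D_1RM_1R=RM_1R^{-1}D_1+R,\qquad R^{-1}D_1R^{-1}D_1=D_1R^{-1}D_1R^{-1}.
\label{weyl}
\end{equation}
\end{proposition}

{\bf Proof.} By (\ref{MM}), $M_1RK_1=M_1RM_1D_1=RM_1\cdot RM_1R^{-1}D_1$. Hence
the left factor $RM_1$ cancels in (\ref{KM}), leaving
$$
D_1RM_1-I=RM_1R^{-1}D_1R^{-1}.
$$
This is the first relation (\ref{weyl}). Multiplying it by $M_1$ on the left and
by $D_1$ on the right, we get
\begin{equation}
K_1RK_1-K_1=(M_1RM_1R^{-1})\,(D_1R^{-1}D_1).
\label{cap}
\end{equation}
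Relation (\ref{KK}) says that $R$ commutes with the left hand side. The first
factor on the right is invertible and commutes with $R$. So (\ref{KK}) holds
if and only if $R$ commutes with the second factor, which is the second relation
(\ref{weyl}). \eop

Formula (\ref{cap}) is an identity of Capelli type. For such identities, deduced
in the opposite direction from (\ref{weyl}), see \cite{GPeS}.

\section{The case $u(2)$: derivatives as a quaternion}

We recall the definitions of \cite{GPS}. Let $\h\neq0$. The algebra
$U=U(u(2)_\h)$ is generated by a central element $t$ and by $x,y,z$, where
$$
[x,y]=\h z,\qquad [y,z]=\h x,\qquad [z,x]=\h y.
$$
The Weyl algebra $\W$ is generated by $U$ and commuting elements
$\pa_t,\pa_x,\pa_y,\pa_z$. Put $\dd=\pa_t+2/\h$. The permutation relations are
$[\pa,t]=\frac{\h}{2}\,\pa$ for $\pa\in\{\dd,\pa_x,\pa_y,\pa_z\}$, and
\begin{equation}
[\dd,x]=-\tfrac{\h}{2}\,\pa_x,\quad [\pa_x,x]=\tfrac{\h}{2}\,\dd,\quad
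[\pa_y,x]=-\tfrac{\h}{2}\,\pa_z,\quad [\pa_z,x]=\tfrac{\h}{2}\,\pa_y,
\label{perm}
\end{equation}
together with their images under the cyclic permutations of $x,y,z$. The algebra
$\W$ acts on $U$: elements of $U$ act by left multiplication, and
$\pa_t,\pa_x,\pa_y,\pa_z$ kill $1$. We write $w(f)$ for the action and $wf$ for
the product in $\W$. Thus $w(f)=(wf)(1)$.

Put $\Cas=x^2+y^2+z^2$. The center $Z$ of $U$ is the polynomial algebra in $t$ and
$\Cas$ or, equivalently, in
$$
\la=2t+\h,\qquad \mu=\h^2-4\,\Cas.
$$

Let $\HH$ be the quaternion algebra over $\K$, with basis $1,\qi,\qj,\qk$. We work in
$\HH\ot\W$, so the quaternion units commute with $\W$. Introduce
$$
\DD=\dd+\qi\,\pa_x+\qj\,\pa_y+\qk\,\pa_z,\qquad
X=\qi\,x+\qj\,y+\qk\,z,\qquad S=\h-2X.
$$
Since $\qi\,\DD=-\pa_x+\qi\,\dd-\qj\,\pa_z+\qk\,\pa_y$, the four relations
(\ref{perm}) say that $[\DD,x]=\frac{\h}{2}\,\qi\,\DD$. Hence all the permutation
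relations take the form
\begin{equation}
\DD\,u=\bigl(u+\tfrac{\h}{2}\,e\bigr)\,\DD,\qquad
(u,e)=(t,1),\ (x,\qi),\ (y,\qj),\ (z,\qk).
\label{quat}
\end{equation}

\begin{proposition}\label{square}
We have $\ \mu=S^2$, $\ \DD\,\mu=(S+\h)^2\,\DD\ $ and $\ \DD\,\la=(\la+\h)\,\DD$.
\end{proposition}

{\bf Proof.} The relations of $U$ and (\ref{quat}) give, respectively,
\begin{equation}
X^2=\h X-\Cas,\qquad
\DD\,\Cas=\bigl(\Cas+\h X-\tfrac34\,\h^2\bigr)\,\DD.
\label{known}
\end{equation}
By the first equality, $S^2=\h^2-4\,\Cas=\mu$. By the second,
$$
\DD\,\mu=(\mu-4\h X+3\h^2)\,\DD=(S^2+2\h S+\h^2)\,\DD.
$$
The claim about $\la$ is (\ref{quat}) for $u=t$. \eop

\begin{proposition}\label{norm}
For any polynomial $f$ in two variables,
$$
(\dd^2+\De)\bigl(f(\la,\mu)\bigr)=4\h^{-2}f(\la+2\h,\mu).
$$
\end{proposition}

{\bf Proof.} Let the bar denote conjugation in the factor $\HH$. The derivatives
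commute, so $\dd^2+\De=\bDD\DD$. Conjugating $[\DD,x]=\frac{\h}{2}\,\qi\,\DD$ gives
$[\bDD,x]=-\frac{\h}{2}\,\bDD\,\qi$, whence
$$
\bDD\DD\,x=\bDD\,\bigl(x+\tfrac{\h}{2}\,\qi\bigr)\,\DD=x\,\bDD\DD.
$$
The same holds for $y$ and $z$, and therefore for $\mu$. Also,
$\bDD\DD\,\la=(\la+2\h)\,\bDD\DD$. Thus
$\bDD\DD\,f(\la,\mu)=f(\la+2\h,\mu)\,\bDD\DD$, and we apply both sides to $1$. \eop

\section{Radial part of the Laplace operator}

The quantum eigenvalues are defined by $\mu_1+\mu_2=2t+\h$ and
$\mu_1\mu_2=t^2+\h t+\Cas$. Setting $\nu=\mu_1-\mu_2$, we have $\mu_1+\mu_2=\la$
and $\nu^2=\mu$. So $Z$ consists of the elements of $\K[\mu_1,\mu_2]=\K[\la,\nu]$
which are even in $\nu$, and the shifts are
$$
T_1:(\la,\nu)\mapsto(\la+\h,\nu+\h),\qquad T_2:(\la,\nu)\mapsto(\la+\h,\nu-\h).
$$

\begin{theorem}\label{thm}
The operators $\dd$ and $\De$ map $Z$ to itself. For $f\in Z$,
\begin{equation}
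\dd(f)=\frac{1}{\h\nu}\,(T_1+T_2)(\nu f),\qquad
\De(f)=-\frac{1}{\h^2\nu}\,(T_1-T_2)^2(\nu f).
\label{rad}
\end{equation}
\end{theorem}

{\bf Proof.} Let $\Sc$ denote the scalar part of a quaternion, i.e.\ the
coefficient of $1$. Since $S^2=\mu$ and $\Sc S=\h$, we have $\Sc S^{2k}=\mu^k$ and
$\Sc S^{2k+1}=\h\mu^k$. By linearity, for any polynomial $g(s)$ with coefficients
in $Z$,
\begin{equation}
\Sc g(S)=\frac{(\nu+\h)\,g(\nu)+(\nu-\h)\,g(-\nu)}{2\nu}\in Z.
\label{sc}
\end{equation}
Given $f=f(\la,\mu)$, take $g(s)=f(\la+\h,(s+\h)^2)$, so that $g(\nu)=T_1f$ and
$g(-\nu)=T_2f$. Proposition \ref{square} gives $\DD f=g(S)\,\DD$. Applying this to
$1$ we get
$$
\DD(f)=2\h^{-1}g(S).
$$
By (\ref{sc}), the scalar part of this equality is the first formula (\ref{rad}),
and $\dd(f)\in Z$. So this formula can be applied twice. The product $T_1T_2$ fixes $\nu$
and shifts $\la$ by $2\h$. Therefore Proposition \ref{norm} yields
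$$
\De(f)=\frac{4}{\h^2}\,T_1T_2f-\dd^2(f)
=\frac{1}{\h^2\nu}\,\bigl(4T_1T_2-(T_1+T_2)^2\bigr)(\nu f).
$$
The middle expression lies in $Z$, and the last one is the second formula
(\ref{rad}). \eop

To compare with \cite{GPS}, put $f_0=f(\la+2\h,\mu)$ and
$f_\pm=f(\la+2\h,\mu+4\h^2\pm4\h\sqrt{\mu})$, where $\sqrt\mu=\nu$. Then
$(T_1-T_2)^2(\nu f)=(\nu+2\h)f_+-2\nu f_0+(\nu-2\h)f_-$. Hence the radial part
$\De_{rad}=\De|_Z$ is
$$
\De_{rad}\bigl(f(\la,\mu)\bigr)=\frac{1}{\h^2}\,(2f_0-f_+-f_-)
+\frac{2}{\h\sqrt{\mu}}\,(f_--f_+),
$$
which is exactly the final formula of that paper.

\begin{remark}\rm
As in \cite{GPS}, the formula passes from polynomials to series term by term.
In particular, the proof is unchanged if $\h$ is an indeterminate. Both sides of
(\ref{main}) are then $\K[\h]$-linear operators on $\K[\la,\mu,\h]$, so they agree
on the completion $\K[\la,\mu][[\h]]$.
\end{remark}

\begin{remark}\rm
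The auxiliary operators $\dd^2$, $Q\dd$ and $Q^2$ of \cite{GPS}, where
$Q=x\pa_x+y\pa_y+z\pa_z$, are covered as well. Indeed,
$Q=-\Sc(X\DD)=\frac12\,\Sc((S-\h)\DD)$. Applying (\ref{sc}) to $(s-\h)g(s)$ we obtain
$$
Q(f)=\frac{\nu^2-\h^2}{2\h\nu}\,(T_1-T_2)f\in Z,
$$
and the three radial parts follow by composition.
\end{remark}

\section{Radial parts on $U(gl(m))$}

At the end of \cite{GPS} it is suggested that the operators $\Tr D^k$ should have
difference radial parts in any dimension. We confirm this for $q=1$; the case
$q\ne1$ is not considered here. The argument is independent of the previous
sections. It treats the derivatives as functions on the group, as is done for
$SU(2)$ in \cite{BM,Ma,FM}.

Let $\K=\mathbb{C}$ and let $e_{kl}$ be the matrix units. The algebra
$U(gl(m)_\h)$ is generated by the entries $n_{kl}$ of a matrix $N$, which have the
same commutation relations as the matrices $\h e_{kl}$. The derivatives are the
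commuting entries of a matrix $D$. They kill $1$ and obey
$D_1N_2-N_2D_1=P+\h D_1P$, where $P$ is the flip and $N_2=I\ot N$. In terms of
$G=I+\h D^{\top}$ this reads
\begin{equation}
[G,n_{kl}]=\h\,e_{kl}\,G,\qquad G(1)=I.
\label{G}
\end{equation}
We identify a symmetric polynomial $\varphi(z_1,\dots,z_m)$ with the conjugation
invariant polynomial of a matrix having eigenvalues $z_i$. This defines the
operator $\varphi(G)$. Put $v(z)=\prod_{i<j}(z_i-z_j)$.

For integers $\ell_1>\dots>\ell_m\ge0$ let $\rho_\ell$ be the irreducible
polynomial representation of $GL(m)$ with highest weight $(\ell_i-m+i)_i$. Let
$\pi_\ell$ be the representation $n_{kl}\mapsto\h\,d\rho_\ell(e_{kl})$ of
$U(gl(m)_\h)$. We use two classical facts.
\begin{itemize}
\item The character of $\rho_\ell$ is $\chi_\ell=\det\|z_i^{\ell_j}\|/v(z)$, and
its dimension is $c\,v(\ell)$, where $c\neq0$ depends only on $m$. The $\chi_\ell$
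span the symmetric polynomials \cite{FH}.
\item The center $Z$ of $U(gl(m)_\h)$ is the algebra of symmetric polynomials in
the roots $\mu_1,\dots,\mu_m$ of the Cayley--Hamilton identity for $N$. For $f\in Z$
the operator $\pi_\ell(f)$ is the scalar $f(\h\ell)$ \cite[Chapter 7]{Mo}.
\end{itemize}

\begin{proposition}
For any symmetric polynomial $\varphi$ the operator $\varphi(G)$ maps $Z$ to itself.
With $v=v(\mu_1,\dots,\mu_m)$ we have
$$
\varphi(G)(f)=v^{-1}\,\varphi(T_1,\dots,T_m)(vf),\qquad f\in Z.
$$
\end{proposition}

{\bf Proof.} The commutator with $n=n_{kl}$ is a derivation of the commutative
algebra of derivatives. So (\ref{G}) and the chain rule give
$\rho_\ell(G)\,n=(n+\pi_\ell(n))\,\rho_\ell(G)$. Since $\rho_\ell(G)(1)$ is the unit
matrix, the map $f\mapsto\rho_\ell(G)(f)$ is the algebra homomorphism defined by
$n\mapsto n+\pi_\ell(n)$.

If $f\in Z$, its image commutes with $n+\pi_\ell(n)$. The matrix $\pi_\ell(n)$ is
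numerical, so on taking the trace we see that $\chi_\ell(G)(f)$ commutes with $n$.
This proves the first claim.

Let $\varepsilon$ be the homomorphism to $\mathbb{C}$ which kills all $n_{kl}$. Then
$\varepsilon(\rho_\ell(G)(f))=\pi_\ell(f)$, and the trace gives
\begin{equation}
\varepsilon\bigl(\chi_\ell(G)(f)\bigr)=c\,v(\ell)f(\h\ell),\qquad f\in Z.
\label{tr}
\end{equation}
Define $\chi_\ell$ for all $\ell\in\mathbb{Z}_{\ge0}^m$ by the same quotient of
determinants. Both sides of (\ref{tr}) are skew-symmetric in $\ell$, so it remains
valid. Write $\varphi=\sum_\alpha b_\alpha z^\alpha$. Multiplication by $\varphi$
commutes with skew-symmetrization in $z$, hence
$\chi_\ell\,\varphi=\sum_\alpha b_\alpha\chi_{\ell+\alpha}$. Applying (\ref{tr})
first to $f'=\varphi(G)(f)$ and then to $f$, we find
$$
v(\ell)f'(\h\ell)=\sum_\alpha b_\alpha\,v(\ell+\alpha)f(\h\ell+\h\alpha).
$$
As $v$ is homogeneous, the polynomials $vf'$ and $\varphi(T_1,\dots,T_m)(vf)$
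agree on $\h\,\mathbb{Z}_{\ge0}^m$. Therefore they are equal. \eop

In particular, the radial part of $\Tr D^k$ is the difference operator
$$
v^{-1}\circ\sum_{i=1}^m\left(\frac{T_i-1}{\h}\right)^k\circ v.
$$
For $m=2$ one has $\De=4\det D-(\Tr D)^2$. This corresponds to
$\varphi=-\h^{-2}(z_1-z_2)^2$, in agreement with Theorem \ref{thm}.

\begin{thebibliography}{GPeS}

\bibitem[BM]{BM} Batista E., Majid S. {\em Noncommutative geometry of angular
momentum space $U(su(2))$}, J. Math. Phys. 44 (2003) 107--137; arXiv:hep-th/0205128.

\bibitem[FM]{FM} Freidel L., Majid S. {\em Noncommutative harmonic analysis,
sampling theory and the Duflo map in $2+1$ quantum gravity}, Class. Quantum Grav.
25 (2008) 045006; arXiv:hep-th/0601004.

\bibitem[FH]{FH} Fulton W., Harris J. {\em Representation theory. A first course},
Springer, New York, 1991.

\bibitem[GPeS]{GPeS} Gurevich D., Petrova V., Saponov P. {\em Matrix Capelli
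identities related to Reflection Equation algebra}, J. Geom. Phys. 179 (2022) 104606.

\bibitem[GPS]{GPS} Gurevich D., Pyatov P., Saponov P. {\em Braided Weyl algebras
and differential calculus on $U(u(2))$}, J. Geom. Phys. 62 (2012) 1175--1188;
arXiv:1112.6258.

\bibitem[GS1]{GS1} Gurevich D., Saponov P. {\em Noncommutative Geometry and
dynamical models on $U(u(2))$ background}, arXiv:1311.6231.

\bibitem[GS2]{GS2} Gurevich D., Saponov P. {\em Noncommutative geometry on central
extension of $U(u(2))$}, J. Math. Phys. 64 (2023) 063504; arXiv:2009.05807.

\bibitem[Ma]{Ma} Majid S. {\em Noncommutative model with spontaneous time
generation and Planckian bound}, J. Math. Phys. 46 (2005) 103520;
arXiv:hep-th/0507271.

\bibitem[Mo]{Mo} Molev A. {\em Yangians and classical Lie algebras}, Math. Surveys
and Monographs 143, AMS, Providence, 2007.

\end{thebibliography}
\end{document}
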